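\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[An Ole\u{\i}nik estimate for the nonlocal velocity]{An Ole\u{\i}nik-type estimate for the velocity in nonlocal conservation laws and a short proof of the nonlocal-to-local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal conservation laws, exponential kernel, Ole\u{\i}nik estimate, characteristics, singular limit.}

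\begin{abstract}
For the conservation law $\pt\rho+\px(V(W)\rho)=0$, where $W$ is an exponential average of the density ahead, we prove the one-sided bound $\px V(W)\le 1/(\kappa t)$. It implies both Ole\u{\i}nik-type estimates of Coclite, Colombo, Crippa, De~Nitti, Keimer, Marconi, Pflug, and Spinolo, under each of their four assumptions and with their constants. The proof is a single computation along the characteristics of the weak solution, with no regularization and no distinction of cases. We also give an elementary proof of the nonlocal-to-local limit for all bounded nonnegative data and all nonincreasing $V\in W^{2,\infty}_{\loc}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given $\eps>0$ and a nonincreasing function $V$, consider the Cauchy problem
\begin{equation}\label{eq:nl}
\begin{cases}
\pt\rho_\eps+\px\big(V(W_\eps)\rho_\eps\big)=0, & t>0,\ x\in\R,\\
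\rho_\eps(0,x)=\rho_0(x), & x\in\R,
\end{cases}
\end{equation}
where
\[
W_\eps(t,x):=(\eta_\eps*\rho_\eps)(t,x)=\int_0^\infty e^{-s}\rho_\eps(t,x+\eps s)\dd s,
\qquad \eta_\eps(x):=\eps^{-1}e^{x/\eps}\mathbf 1_{(-\infty,0]}(x).
\]
For every $h\in L^\infty(\R)$, this kernel satisfies
\begin{equation}\label{eq:ker}
\eps\,\px(\eta_\eps*h)=\eta_\eps*h-h;\qquad\text{in particular,}\quad \eps\,\px W_\eps=W_\eps-\rho_\eps .
\end{equation}
The formal limit of \eqref{eq:nl} as $\eps\to0^+$ is
\begin{equation}\label{eq:loc}
\pt\rho+\px f(\rho)=0,\qquad \rho(0,\cdot)=\rho_0,\qquad f(\xi):=\xi V(\xi).
\end{equation}
For data of bounded variation, this limit was justified in \cite{BS20,BS21,CCDKP,CCMS}.

If $f''\le-c<0$, entropy solutions of \eqref{eq:loc} obey Ole\u{\i}nik's inequality $\px\rho\ge-1/(ct)$ \cite{Ol}. Coclite, Colombo, Crippa, De~Nitti, Keimer, Marconi, Pflug, and Spinolo \cite{C8} found nonlocal counterparts that are uniform in $\eps$: a lower bound on $\px W_\eps$ and an upper bound on $V'(W_\eps)W_\eps\px W_\eps$, each under two alternative assumptions on $V$ (see also \cite{Nwave} for linear velocity). They smooth the datum, differentiate the equation for $W_\eps$, and derive a Riccati inequality at an extremum point, with a different argument for each of the four assumptions. They then deduce the singular limit for bounded data. For the second estimate, this deduction involves Besov regularity, the rectifiability of the entropy production, and a separate study of the vacuum set. Ben-Porat \cite{BP} has extended the method to equations that are nonlocal in both density and velocity. Coclite, De~Nitti, and Huang \cite{CDH} have obtained the limit by compensated compactness, for more general kernels, when $\rho_0\in L^1\cap L^\infty$ and $f$ is affine on no interval.

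The purpose of this note is to prove the results of \cite{C8} more simply. We estimate the slope of the \emph{velocity} $V(W_\eps)$ and show that
\[
\px V(W_\eps)\le\frac1{\kappa t}.
\]
This one inequality contains all four cases. By \eqref{eq:ker}, its left-hand side is a function of $\rho_\eps$ and $W_\eps$, so it solves an ordinary differential equation along the characteristics of the weak solution. Neither smooth approximations nor extremum points are needed. The nonlocal term in that equation is a monotone function of the values of $W_\eps$ ahead, and is therefore controlled by a one-sided bound on the slope. The same monotonicity gives an $L^1$ stability inequality for $W_\eps$, from which the singular limit follows directly.

Several ingredients come from earlier work. The comparison with a Riccati equation is classical and is also the mechanism of \cite{C8}. Di~Francesco and Rosini \cite{DR} formulated an Ole\u{\i}nik condition in terms of the velocity for follow-the-leader particle systems. Lemma~\ref{lem:W} below is an integrated form of the equation for $W_\eps$ found in \cite{CCDKP}. The $L^1$ argument is Kru\v{z}kov's \cite{Kr}, in the form used for conservation laws with nonlocal diffusion \cite{ST,CJ}. The idea of controlling $\rho_\eps-W_\eps$ through \eqref{eq:ker} and a variation bound is from \cite{CCDKP}; a related contraction estimate is pointed out in \cite{CDH}.

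\subsection{Outline}
Section~\ref{sec:main} contains the statements. The one-sided estimates are proved in Section~\ref{sec:ol} and the singular limit in Section~\ref{sec:lim}; the two proofs share only Lemma~\ref{lem:W}. Section~\ref{sec:open} lists two questions.

\section{Main results}\label{sec:main}

Throughout, $\rho_0\in L^\infty(\R;\R_{\ge0})$, the function $V\in W^{2,\infty}_{\loc}(\R)$ is nonincreasing, and
\[
m:=\essinf\rho_0,\qquad R:=\esssup\rho_0,\qquad I:=[m,R].
\]
Conditions involving $V''$ are only required almost everywhere.

\begin{theorem}[Ole\u{\i}nik-type inequality for the velocity]\label{th:v}
Let $0<\kappa\le1$ and suppose that
\begin{equation}\label{H}
\xi V''(\xi)\le-(2-\kappa)V'(\xi)\qquad\text{and}\qquad (R-\xi)V''(\xi)\ge V'(\xi)\qquad\text{for }\xi\in I.
\end{equation}
Then, for every $\eps>0$,
\begin{equation}\label{eq:main}
V(W_\eps(t,y))-V(W_\eps(t,x))\le\frac{y-x}{\kappa t}\qquad\text{for all $t>0$ and $x<y$.}
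\end{equation}
\end{theorem}

The next statement is \cite[Theorems 2.1 and 2.3]{C8}.

\begin{corollary}[Inequalities for $W_\eps$ and $V'(W_\eps)W_\eps\px W_\eps$]\label{cor}
Consider the following conditions, for $\xi\in I$:
\begin{align}
&V'(\xi)=-\delta<0;\label{A1}\\
&0\le V'(\xi)+\xi V''(\xi)\le\kappa_1,\quad V'(\xi)\le-\kappa_2,\qquad\text{where }0<\kappa_1<\kappa_2;\label{A2}\\
&0\le\big(-V'(\xi)-\xi V''(\xi)\big)(R-m)\le-\xi V'(\xi);\label{A3}\\
&-V'(\xi)\le\xi V''(\xi)\le-(2-\kappa_1)V'(\xi),\qquad\text{where }\kappa_1>0.\label{A4}
\end{align}
\begin{enumerate}
\item[(i)] Under \eqref{A1} or \eqref{A2}, with $\lambda=\delta$ or $\lambda=\kappa_2-\kappa_1$ respectively,
\[
\frac{W_\eps(t,x)-W_\eps(t,y)}{x-y}\ge-\frac1{\lambda t}\qquad\text{for all $t>0$ and $x\ne y$.}
\]
\item[(ii)] Under \eqref{A3} or \eqref{A4}, with $\kappa=1$ or $\kappa=\kappa_1$ respectively,
\[
V'(W_\eps)W_\eps\px W_\eps\le\frac{W_\eps}{\kappa t}\le\frac{\|\rho_0\|_{L^\infty(\R)}}{\kappa t}\qquad\text{for all $t>0$,}
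\]
at every point where $\px W_\eps$ exists.
\end{enumerate}
\end{corollary}

\begin{remark}[The assumption on the velocity]
The first inequality in \eqref{H} says that $f''\le\kappa V'$, and the second is automatic if $V$ is convex. Thus, for convex $V$ with $V'<0$ on $I$, condition \eqref{H} holds for some $\kappa$ exactly when $f$ is uniformly concave on $I$. For instance, Underwood's velocity $V(\xi)=v_0e^{-\xi/\rho_{\max}}$ satisfies \eqref{H} with $\kappa=1$ for all data with $0\le\rho_0\le\rho_{\max}$, including those with vacuum.
\end{remark}

The following result contains \cite[Corollary 2.6]{C8}. It needs none of \eqref{H} or \eqref{A1}--\eqref{A4}.

\begin{theorem}[Nonlocal-to-local limit]\label{th:lim}
For every $T>0$, both $\rho_\eps$ and $W_\eps$ converge in $C([0,T];L^1_{\loc}(\R))$, as $\eps\to0^+$, to the entropy solution of \eqref{eq:loc}.
\end{theorem}

We take for granted the well-posedness of the two problems, in the following form. For (a), see \cite{KP}, \cite[Theorem 2.1]{CCDKP}, and \cite[Proposition 2.1]{CCMS}; for (b), see \cite{Kr}.

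\begin{theorem}[Well-posedness and maximum principle]\label{th:wp}\leavevmode
\begin{enumerate}
\item[(a)] For each $\eps>0$, problem \eqref{eq:nl} has a unique bounded weak solution $\rho_\eps\in C([0,\infty);L^1_{\loc}(\R))$, and $m\le\rho_\eps\le R$.
\item[(b)] There is exactly one bounded $\rho\in C([0,T];L^1_{\loc}(\R))$, called the entropy solution, such that $\rho(0,\cdot)=\rho_0$ and, for every $k\in\R$,
\begin{equation}\label{eq:ent}
\pt|\rho-k|+\px\big[\sgn(\rho-k)(f(\rho)-f(k))\big]\le0\qquad\text{in }\mathcal D'((0,T)\times\R).
\end{equation}
\end{enumerate}
\end{theorem}

\section{Proof of the one-sided estimates}\label{sec:ol}

Set
\[
a:=-V'\ge0,\qquad F(\xi):=\int_0^\xi r\,a(r)\dd r .
\]
Note that $F$ is nondecreasing on $[0,\infty)$.

\begin{lemma}[Equation for the nonlocal term]\label{lem:W}
The function $W_\eps$ is Lipschitz continuous, takes values in $I$, and satisfies
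\begin{equation}\label{eq:W}
\pt W_\eps+V(W_\eps)\px W_\eps=\tfrac1\eps\big(\eta_\eps*F(W_\eps)-F(W_\eps)\big)\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\eps$ and write $v=V(W)$. The maximum principle gives $W\in I$. Convolving \eqref{eq:nl} with $\eta$ and using \eqref{eq:ker}, we get $\eps\pt W=\rho v-\eta*(\rho v)$. So both derivatives of $W$ are bounded. Since $\rho=W-\eps\px W$ and $W\px v=-\px F(W)$,
\[
\rho v=(1-\eps\px)(Wv)-\eps\px F(W),\qquad\text{hence}\qquad \eta*(\rho v)=Wv-\big(\eta*F(W)-F(W)\big)
\]
by \eqref{eq:ker}. Substituting this and $(\rho-W)v=-\eps v\,\px W$ into the formula for $\eps\pt W$ gives \eqref{eq:W}.
\end{proof}

\subsection{Estimate for the velocity}

The rescaling $\rho_\eps(\eps t,\eps x)$ changes neither $I$ nor the inequality \eqref{eq:main}, so we take $\eps=1$ and drop the index. Put $\alpha:=1-\kappa\ge0$ and $\beta:=1+\alpha$. Then \eqref{H} reads
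\begin{equation}\label{H2}
-\xi a'(\xi)\le\beta a(\xi),\qquad (R-\xi)a'(\xi)\le a(\xi).
\end{equation}
We set $a'=0$ on a Borel null set containing the points where $a'$ does not exist or \eqref{H2} fails. Then \eqref{H2} holds on all of $I$. This does not affect the chain rule for $a$ composed with a Lipschitz function of one variable, whose derivative vanishes a.e.\ on the preimage of any null set.

The right-hand side of \eqref{eq:W} is $-G$, where
\[
G(t,x):=\int_0^\infty e^{-s}\big[F(W(t,x))-F(W(t,x+s))\big]\dd s .
\]

\begin{lemma}[Bound on the source]\label{lem:G}
Fix $t$, and let $M\ge0$ be such that $\px V(W(t,\cdot))\le M$ a.e. At every point where $W>0$,
\begin{equation}\label{eq:G}
\Big(a(W)+\frac{\beta M}{W}\Big)G_+\le a(W)WM+\alpha M^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, write $W=W(t,x)$, and let
\[
w(s):=\min\{W(t,x+s),W\},\qquad \bar w:=\int_0^\infty e^{-s}w\dd s,\qquad \Gamma:=\int_0^\infty e^{-s}\big[F(W)-F(w)\big]\dd s .
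\]
Since $F$ is nondecreasing, $G_+\le\Gamma$. Moreover, $V(w(s))=\max\{V(W(t,x+s)),V(W)\}$ has slope at most $M$. We bound $\Gamma$ in two ways. First, an integration by parts gives
\begin{equation}\label{eq:G1}
\Gamma=\int_0^\infty e^{-s}\,w\,\frac{\mathrm d}{\mathrm ds}V(w)\dd s\le M\bar w .
\end{equation}
Second, $\xi^\beta a(\xi)$ is nondecreasing on $I$ by \eqref{H2}. With Bernoulli's inequality $r^\beta\ge\beta r-\alpha$, this gives $a(W)\ge(\beta\xi/W-\alpha)a(\xi)$ for $m\le\xi\le W$. Integrating over $w(s)\le\xi\le W$, we find
\[
\frac\beta W\big[F(W)-F(w)\big]\le a(W)(W-w)+\alpha\big[V(w)-V(W)\big]\le a(W)(W-w)+\alpha Ms .
\]
Therefore
\begin{equation}\label{eq:G2}
\frac\beta W\,\Gamma\le a(W)(W-\bar w)+\alpha M .
\end{equation}
Multiply \eqref{eq:G1} by $a(W)$ and \eqref{eq:G2} by $M$, and add. The terms in $\bar w$ cancel, and \eqref{eq:G} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:v}]
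Define the bounded functions
\[
u:=\px V(W)=a(W)(\rho-W),\qquad M(t):=\|u_+(t,\cdot)\|_{L^\infty(\R)} .
\]

\textbf{Step 1:} \emph{the equation along characteristics.}
The field $V(W)$ is bounded and Lipschitz. Let $X(t,y)$ be its flow. By the classical theory of the continuity equation (see, e.g., \cite[Section 2]{AC}), the map $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz on bounded time intervals, so it preserves null sets, and
\[
\rho(t,X(t,y))=\rho_0(y)\exp\Big(-\int_0^tu(\tau,X(\tau,y))\dd\tau\Big)\qquad\text{for a.e. }(t,y).
\]
Thus, up to a modification on a null set, $\rho$, $W$, and $u$ are Lipschitz along almost every characteristic. Denoting the derivative along it by a dot, we have $\dot\rho=-u\rho$ and, by \eqref{eq:W}, $\dot W=-G$. We differentiate $u=a(W)(\rho-W)$ and use $a(W)\rho=u+a(W)W$ to obtain
\begin{equation}\label{eq:u}
\dot u=-u^2-a(W)Wu+c\,G,\qquad c:=a(W)-(\rho-W)a'(W).
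\end{equation}

\textbf{Step 2:} \emph{a Riccati inequality.}
Almost everywhere on $\{u>0\}$, we have $0<\rho-W\le R-W$, and also $W>0$, because $\px W=0$ a.e.\ on $\{W=0\}$. There, the two inequalities in \eqref{H2} give
\[
0\le c\le a(W)+\frac{\beta u}{W}\le a(W)+\frac{\beta M}{W}.
\]
By Lemma~\ref{lem:G} and \eqref{eq:u},
\begin{equation}\label{eq:ric}
\dot u\le-u^2+\alpha M^2+a(W)W(M-u)\qquad\text{a.e. on }\{u>0\}.
\end{equation}

\textbf{Step 3:} \emph{comparison.}
The function $b(t):=1/(\kappa t)$ solves $\dot b=-b^2+\alpha b^2$. Set $e:=(M-b)_+$ and $C:=2\|u\|_{L^\infty}+\max_{I}\xi a(\xi)$. Almost everywhere on $\{u>b\}$, we have $b<u\le M$, so \eqref{eq:ric} gives
\[
\dot u-\dot b\le\alpha(M^2-b^2)+a(W)W(M-b)\le Ce .
\]
Since $u$ is bounded, $(u-b)_+$ vanishes for small $t$. Integrating along characteristics and taking the essential supremum in $x$, we get $e(t)\le C\int_0^te(\tau)\dd\tau$ for a.e.\ $t$. By Gr\"onwall's lemma, $e=0$ a.e. This proves \eqref{eq:main} for a.e.\ $t$, and hence for all $t>0$, as $W$ is continuous.
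\end{proof}

\subsection{Estimates for \texorpdfstring{$W_\eps$ and $V'(W_\eps)W_\eps\px W_\eps$}{W and V'(W)WW'}}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $m<R$, since otherwise $W_\eps$ is constant. We check that each condition implies \eqref{H}.

Under \eqref{A1}, \eqref{A2}, or \eqref{A4}, we have $V''\ge0$, so the second inequality in \eqref{H} holds. The first holds with $\kappa=1$, $\kappa=1-\kappa_1/\kappa_2$, and $\kappa=\kappa_1$, respectively. (If $\kappa_1>1$, then \eqref{A4} forces $V'=0$ on $I$ and there is nothing to prove.) Under \eqref{A3}, the left inequality is the first part of \eqref{H} with $\kappa=1$. The right one gives $(R-m)V''\ge V'$, which implies the second part, because $0\le R-\xi\le R-m$ and $V'\le0$.

Theorem~\ref{th:v} now yields $-a(W_\eps)\px W_\eps\le1/(\kappa t)$ wherever $\px W_\eps$ exists. Multiplying by $W_\eps$ gives (ii). Dividing by $a(W_\eps)$, which equals $\delta$ under \eqref{A1} and is at least $\kappa_2$ under \eqref{A2}, and integrating in $x$ gives (i).
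\end{proof}

\section{Proof of the nonlocal-to-local limit}\label{sec:lim}

Let $A(\xi):=\int_0^\xi V(r)\dd r$, so that $f=A-F$.

\begin{lemma}[Kato-type inequality]\label{lem:K}
If $W$ and $U$ are bounded, nonnegative, Lipschitz solutions of \eqref{eq:W}, then
\begin{equation}\label{eq:K}
\pt|W-U|+\px\Big[\sgn(W-U)\big(A(W)-A(U)\big)-\eta_\eps*|F(W)-F(U)|\Big]\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract the two equations and multiply by $\sgn(W-U)$. By the chain rule for Lipschitz functions, the left-hand side becomes $\pt|W-U|+\px[\sgn(W-U)(A(W)-A(U))]$. Let $D:=F(W)-F(U)$. As $F$ is nondecreasing, $\sgn(W-U)D=|D|$. So the right-hand side is at most $\eps^{-1}(\eta_\eps*|D|-|D|)$, which equals $\px(\eta_\eps*|D|)$ by \eqref{eq:ker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lim}]
Let $\eps\le1/2$ and write $\|g\|:=\int_\R|g(x)|e^{-|x|}\dd x$. Then
\[
\|\eta_\eps*g\|\le\|g\|\int_0^\infty e^{-s+\eps s}\dd s\le2\|g\| .
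\]

\textbf{Step 1:} \emph{translation estimate.}
Apply \eqref{eq:K} to $W_\eps$ and its translate $W_\eps(\cdot,\cdot+h)$, and integrate against $e^{-|x|}$. With $L:=\max_I|V|+2\max_IF'$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:tr}
\|W_\eps(t,\cdot+h)-W_\eps(t,\cdot)\|\le e^{Lt}\|W_\eps(0,\cdot+h)-W_\eps(0,\cdot)\|\le2e^{Lt}\|\rho_0(\cdot+h)-\rho_0\| .
\end{equation}
Multiply the first inequality by $\eps/|h|$ and let $h\to0$. By \eqref{eq:ker},
\[
\sup_{0\le t\le T}\|\rho_\eps(t,\cdot)-W_\eps(t,\cdot)\|\le e^{LT}\|\rho_0-\eta_\eps*\rho_0\|\longrightarrow0\qquad\text{as }\eps\to0^+ .
\]
It therefore suffices to prove the convergence of $W_\eps$.

\textbf{Step 2:} \emph{compactness.}
Let $\theta_\sigma$ be a standard mollifier in $x$. By \eqref{eq:tr}, $\|\theta_\sigma*W_\eps-W_\eps\|\to0$ as $\sigma\to0$, uniformly in $\eps$ and $t\le T$. For fixed $\sigma$, the functions $\theta_\sigma*W_\eps$ are bounded and Lipschitz in $(t,x)$ uniformly in $\eps$, because
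\[
\pt(\theta_\sigma*W_\eps)=-\theta_\sigma'*\eta_\eps*\big(\rho_\eps V(W_\eps)\big).
\]
By the Arzel\`a--Ascoli theorem, $\{W_\eps\}$ is precompact in $C([0,T];L^1(e^{-|x|}\mathrm dx))$.

\textbf{Step 3:} \emph{identification of the limit.}
Let $\rho$ be the limit of $W_\eps$ along a sequence $\eps\to0^+$. It takes values in $I$, and $\rho(0,\cdot)=\rho_0$. Every constant $k\ge0$ solves \eqref{eq:W}, so we may take $U=k$ in \eqref{eq:K}. The expression in square brackets converges in $L^1_{\loc}$ to
\[
\sgn(\rho-k)\big(A(\rho)-A(k)\big)-|F(\rho)-F(k)|=\sgn(\rho-k)\big(f(\rho)-f(k)\big).
\]
Hence \eqref{eq:ent} holds for $k\ge0$. For $k<0$ it is the same inequality as for $k=0$, since $\rho\ge0$. By Theorem~\ref{th:wp}(b), $\rho$ is the entropy solution, and so the whole family converges.
\end{proof}

\section{Open problems}\label{sec:open}

The argument leaves two questions about one-sided estimates unanswered.
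\begin{enumerate}
\item The second inequality in \eqref{H} serves only to ensure that $c\ge0$ in \eqref{eq:u}. Which one-sided bounds hold for a uniformly concave flux without it?
\item Both \eqref{eq:W} and \eqref{eq:u} rest on the identity \eqref{eq:ker}. Does \eqref{eq:main} hold for other monotone kernels? The corresponding question for $W_\eps$ is raised in \cite{C8,BP}.
\end{enumerate}

\end{document}
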